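\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\sA{{\mathscr A}}
\def\sB{{\mathscr B}}
\def\sC{{\mathscr C}}
\def\sL{{\mathscr L}}
\def\sS{{\mathscr S}}
\def\1{{\mathbf 1}}
\def\a{\alpha}
\def\eps{\varepsilon}
\def\p{\partial}
\def\e{\mathrm{e}}
\def\dif{\mathrm{d}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}
\title[Nonlocal elliptic equation in H\"older space]{Nonlocal elliptic equation in H\"older space: a short proof of the Schauder estimate}
\author{Claude}
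\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Ling and Zhao on the solvability, in Besov-H\"older spaces, of nonlocal elliptic equations with H\"older or distributional drift. The ordinary maximum principle is applied to the vector formed by a dyadic block and its gradient, and one commutator inequality controls all the errors. The coefficients are neither frozen nor localized, and all orders $\a\in(0,2)$ are treated together.
\end{abstract}

\maketitle

\section{Introduction and Main Result}
The subject of this note is the equation
\begin{equation}\label{Eq-PDE}
\lambda u-\sL^\a_\kappa u-b\cdot \nabla u=f\quad\text{in }\R^d.
\end{equation}
The drift $b$ and the right-hand side $f$ lie in the Besov-H\"older space $\sC^\beta$ of Definition \ref{Def-Besov}, where $\beta$ may be negative. The leading operator has order $\a\in(0,2)$ and is built from a measurable kernel $\kappa:\R^d\times\R^d\to[0,\infty)$:
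$$
\sL^\a_\kappa u(x):=\int_{\R^d}\big(u(x+z)-u(x)-z^{(\a)}\cdot\nabla u(x)\big)\kappa(x,z)\,\nu(\dif z),\qquad \nu(\dif z):=\frac{\dif z}{|z|^{d+\a}}.
$$
The vector $z^{(\a)}$ equals $0$ if $\a<1$, $z\1_{\{|z|<1\}}$ if $\a=1$, and $z$ if $\a>1$.

For $\a>1$ the drift is a term of lower order. Schauder estimates in this range were obtained by Priola in \cite{Pr} and by Mikulevi\v cius and Pragarauskas in \cite{Mi-Pr} for H\"older drifts, and by Athreya, Butkovsky and Mytnik in \cite{At-Bu-My} for distributional ones. For $\a<1$ the drift has the higher order. Silvestre in \cite{Si} treated the fractional Laplacian with $\beta>1-\a$ by the extension method, and Zhang and Zhao in \cite{Zh-Zh} treated stable-like operators by Littlewood-Paley theory. Ling and Zhao in \cite{Ling-Zh} covered every $\a\in(0,2)$ under a weak lower bound on $\kappa$. Related parabolic estimates are derived from heat kernel bounds in \cite{Ch-Me-Pr} and \cite{Ha-Wa-Wu}. Recently, Li and Zhao in \cite{Li-Zh} gave a short proof of the parabolic a priori estimate for all non-degenerate stable operators with $\a<1$, written for smooth solutions and for jump measures independent of $x$.

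\medskip
We work under the hypotheses of \cite{Ling-Zh}.
\begin{assumption}\label{Aspt}
For some $r_0,\Lambda_1,\Lambda_2,\Lambda_3>0$ and $\vartheta\in(0,1)$, and for all $x,y,z\in\R^d$,
\begin{gather}
\int_{B_r}\kappa(x,z)\,\dif z\geq\Lambda_1r^d,\quad 0<r\leq r_0;\label{H1}\tag{\bf H$_1$}\\
\kappa(x,z)\leq\Lambda_2,\qquad \1_{\a=1}\int_{r<|z|<R}z\,\kappa(x,z)\,\dif z=0,\quad 0<r<R<\infty;\label{H2}\tag{\bf H$_2$}\\
|\kappa(x,z)-\kappa(y,z)|\leq\Lambda_3|x-y|^\vartheta.\label{H3}\tag{\bf H$_3$}
\end{gather}
\end{assumption}

\begin{theorem}\label{Th-Main}
Let Assumption \ref{Aspt} hold and let $b\in\sC^\beta$, where either
\begin{enumerate}
\item $\a\in(0,1]$ and $1-\a<\beta\leq\vartheta$, or
\item $\a\in(1,2)$ and $-(\frac{\a-1}{2}\wedge\vartheta)<\beta\leq\vartheta$.
\end{enumerate}
There exist $\lambda_0,C>0$, determined by $d,\a,\beta,\vartheta,r_0,\Lambda_1,\Lambda_2,\Lambda_3$ and $\|b\|_{\sC^\beta}$, with the following property. For every $\lambda\geq\lambda_0$ and $f\in\sC^\beta$, exactly one $u\in\sC^{\a+\beta}$ solves \eqref{Eq-PDE}, and
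\begin{equation}\label{Eq-Main}
\lambda\|u\|_{\sC^\beta}+\|u\|_{\sC^{\a+\beta}}\leq C\|f\|_{\sC^\beta}.
\end{equation}
\end{theorem}

This contains the main theorem of Ling and Zhao \cite[Theorem 1.1]{Ling-Zh}, which is stated for $\beta<\vartheta$ and with $\lambda-\lambda_0$ in place of $\lambda$ in \eqref{Eq-Main}. The equation holds pointwise if $\beta>0$, and in the sense of distributions otherwise (see \eqref{Eq-Def}).

The proof in \cite{Ling-Zh} has three parts. First, the frequency localized maximum principle of Wang and Zhang \cite{Wa-Zh} is extended to kernels $\kappa(z)$. This is done by contradiction, using compactness, the Paley-Wiener theorem and the structure of zero sets of analytic functions. Second, $\sL^\a_\kappa$ is estimated in spaces of negative order by Bony's decomposition, with three terms on each of two ranges of $z$. Third, the kernel is frozen by means of cut-off functions, and the errors are estimated separately for $\a<1$, $\a=1$ and $\a>1$. The proof in \cite{Li-Zh} also uses compactness and analyticity, after a conic decomposition of the frequencies and a restriction to lines.

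\medskip
We replace these arguments with two elementary observations. The first concerns the point at which the equation is evaluated. Instead of maximizing $|v|$ for a block $v=\Delta_ju$, we maximize
\begin{equation}\label{Eq-Aux}
\sigma^2v^2+4^{-j}|\nabla v|^2,
\end{equation}
where $\sigma>0$ is a small dimensional constant. Where \eqref{Eq-Aux} is nearly maximal, $\nabla v$ is large. Taylor's formula then bounds $\int|v(x+z)-v(x)|^2\kappa(x,z)\nu(\dif z)$ from below, which gives the gain $2^{\a j}$ with an explicit constant (Lemma \ref{Le-Max}). No regularity of the coefficients is needed here.

The second observation is that, for $a\in C^\theta$, the commutator $[\Delta_j,a]$ has size $2^{-\theta(j\vee k)}$ on the $k$-th block (Lemma \ref{Le-Comm}). Taking $a=\kappa(\cdot,z)$ and summing a geometric series shows that $[\Delta_j,\sL^\a_\kappa]$ is of lower order, whatever the sign of $\beta$. Hence there is no need to treat constant coefficients first.

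Auxiliary functions like \eqref{Eq-Aux} go back to Bernstein; see Cabr\'e, Dipierro and Valdinoci \cite{Ca-Di-Va} for nonlocal operators. Lower bounds for the squared-increment integral are the basis of the nonlinear maximum principles of Constantin and Vicol \cite{Co-Vi}. Choi and Ryu in \cite{Ch-Ry} also obtain a maximum principle by changing the norm on the blocks, for second order operators with coefficients independent of $x$. The scheme of combining a maximum principle on each block with a commutator bound for the drift is taken from \cite{Wa-Zh,Zh-Zh,Ling-Zh}. Variable kernels are handled block by block in \cite{Ha-Wu-Zh,Ha-Wa-Wu} as well, there through Duhamel's formula. Lemma \ref{Le-Comm} is a variant of the usual commutator estimates in \cite[Chapter 2]{Ba-Ch-Da}, and existence is obtained by the classical vanishing viscosity method.

In \cite{Ling-Zh}, the theorem is applied to the martingale problem for $\sL^\a_\kappa+b\cdot\nabla$ and to the density of its solution. We do not revisit those applications.

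\medskip
Section 2 fixes the notation and lists the standard facts that we use. Section 3 contains the maximum principle, the commutator estimate and the proof of Theorem \ref{Th-Main}.

\section{Preliminary}
All functions are real, and we abbreviate $\sL:=\sL^\a_\kappa$. The spectrum of a tempered distribution $f\in\sS'$ is the support of its Fourier transform. Fix a smooth radial function $\chi:\R^d\to[0,1]$ which equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq3/2$, and put $\varphi:=\chi-\chi(2\,\cdot)$.

\begin{definition}\label{Def-Besov}
The dyadic blocks are the Fourier multipliers $\Delta_{-1}:=\chi(2D)$ and $\Delta_j:=\varphi(2^{-j}D)$, $j\geq0$. For $\gamma\in\R$, the Banach space $\sC^\gamma=B^\gamma_{\infty,\infty}$ consists of those $f\in\sS'$ for which
$$
\|f\|_{\sC^\gamma}:=\sup_{j\geq-1}2^{\gamma j}\|\Delta_jf\|_\infty<\infty.
$$
\end{definition}

We have $f=\sum_j\Delta_jf$. The spectrum of $\Delta_jf$ lies in $\{|\xi|\leq\frac32 2^j\}$, and for $j\geq0$ also in $\{|\xi|\geq2^{j-1}\}$. In particular $\Delta_j\Delta_k=0$ if $|j-k|\geq2$.

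We quote three textbook facts. For (i) see \cite{Tr}, and for (ii) and (iii) see \cite[Lemmas 2.1 and 2.4]{Ba-Ch-Da}. Without a subscript, $\Delta$ denotes the Laplacian.

\begin{lemma}\label{Le-Std}
\begin{enumerate}[(i)]
\item For $0<\gamma\notin\N$, the space $\sC^\gamma$ is the bounded H\"older space $C^\gamma$, with equivalent norms.
\item (Bernstein's inequalities) We have $\|\nabla^n\Delta_jf\|_\infty\leq C_{n,d}2^{nj}\|\Delta_jf\|_\infty$ for $n\in\N$ and $j\geq-1$. Moreover, for some $\sigma=\sigma(d)>0$,
\begin{equation}\label{Eq-Rev}
\sigma\|\Delta_jf\|_\infty\leq\tfrac12\,2^{-j}\|\nabla\Delta_jf\|_\infty,\quad j\geq0.
\end{equation}
\item For some $c_d,C_d>0$, we have $\|\e^{t\Delta}\Delta_jf\|_\infty\leq C_d\,\e^{-c_d4^jt}\|\Delta_jf\|_\infty$ for $t\geq0$ and $j\geq0$.
\end{enumerate}
\end{lemma}

With this $\sigma$, define the $\R^{1+d}$-valued blocks
$$
P_jf:=\big(\sigma\Delta_jf,\ 2^{-j}\nabla\Delta_jf\big)=K_j*f,\quad j\geq-1.
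$$
The kernels $K_j$ are Schwartz functions, and $K_j=2^{jd}K_0(2^j\cdot)$ for $j\geq0$. We use the Euclidean norm on $\R^{1+d}$. By Bernstein's inequality and scaling,
\begin{equation}\label{Eq-P}
\sigma\|\Delta_jf\|_\infty\leq\|P_jf\|_\infty\leq C\|\Delta_jf\|_\infty,\qquad \int|y|^\theta|K_j(y)|\,\dif y\leq C2^{-\theta j}\quad(0\leq\theta<1).
\end{equation}

Next we record how $\sL$ acts on a single block. For $k\geq-1$ put
$$
\delta^k_zv(x):=v(x+z)-v(x)-2^{-k}(2^kz)^{(\a)}\cdot\nabla v(x).
$$

\begin{lemma}\label{Le-Block}
Assume \eqref{H2}. For all $k\geq-1$, $v\in C_b^2$ and $g\in L^\infty$,
\begin{gather}
\sL v(x)=\int\kappa(x,z)\,\delta^k_zv(x)\,\nu(\dif z),\label{Eq-Rep}\\
\int\|\delta^k_z\Delta_kg\|_\infty\,\nu(\dif z)\leq C2^{\a k}\|\Delta_kg\|_\infty.\label{Eq-Block}
\end{gather}
\end{lemma}
\begin{proof}
If $\a\neq1$, then \eqref{Eq-Rep} is the definition of $\sL$. If $\a=1$, the truncation radius has been moved from $1$ to $2^{-k}$. This does not change the integral, because by \eqref{H2} the function $z\kappa(x,z)$ has mean zero on almost every sphere centered at the origin.

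By Taylor's formula,
\begin{equation}\label{Eq-Taylor}
\|\delta^0_zw\|_\infty\leq C\|w\|_{C_b^2}\,\omega(z),\qquad \omega\in L^1(\nu),
\end{equation}
where $\omega(z)$ is $|z|\wedge1$, $|z|^2\wedge1$ or $|z|^2\wedge|z|$ according as $\a<1$, $\a=1$ or $\a>1$. Take $w=(\Delta_kg)(2^{-k}\cdot)$. Then $\|w\|_{C_b^2}\leq C\|\Delta_kg\|_\infty$ and $\|\delta_z^k\Delta_kg\|_\infty=\|\delta^0_{2^kz}w\|_\infty$, so a change of variables gives \eqref{Eq-Block}.
\end{proof}

\section{Schauder Estimate for \eqref{Eq-PDE}}
Assumption \ref{Aspt} is in force from now on.

\subsection{A maximum principle for the blocks $P_j$}
Let $\eps\geq0$, let $\bar b$ be any bounded vector field, and set
\begin{equation}\label{Eq-A}
\sA:=\eps\Delta+\sL+\bar b\cdot\nabla.
\end{equation}
On vector-valued functions $\sA$ acts componentwise. The term $\eps\Delta$ is needed only for the construction of solutions.

\begin{lemma}\label{Le-Max}
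There is $c=c(d,\a,r_0,\Lambda_1,\Lambda_2)>0$ such that, for all $\lambda\geq1$, $j\geq-1$ and $u\in L^\infty$,
$$
c\,(\lambda+2^{\a j})\|P_ju\|_\infty\leq\|(\lambda-\sA)P_ju\|_\infty.
$$
\end{lemma}

A bounded function need not attain its supremum, so we use the maximum principle in the following well-known form.

\begin{lemma}\label{Le-Sup}
For every $w\in C_b^2$ there are points $x_n$ such that $w(x_n)\to\sup w$ and $\limsup_n\sA w(x_n)\leq0$.
\end{lemma}
\begin{proof}
Choose $y_n$ with $w(y_n)>\sup w-\frac1n$, and put $w_n:=w+\frac1n\chi(\cdot-y_n)$. Then $w_n(y_n)>\sup w$, while $w_n\leq\sup w$ outside a compact set. So $w_n$ has a global maximum point $x_n$, and $w(x_n)>\sup w-\frac1n$. At this point $\nabla w_n=0$, $\Delta w_n\leq0$ and $\sL w_n\leq0$. Hence $\sA w(x_n)\leq\frac1n\|\sA[\chi(\cdot-y_n)]\|_\infty$, which is $O(1/n)$ by \eqref{Eq-Taylor}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{Le-Max}]
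Write $v=\Delta_ju$ and $V=P_ju$. We may assume $\|V\|_\infty=1$. Put
$$
\Gamma(x):=\int|V(x+z)-V(x)|^2\kappa(x,z)\,\nu(\dif z).
$$
Expanding the square gives $\sA|V|^2=2V\cdot\sA V+\Gamma+2\eps|\nabla V|^2$. Therefore
$$
2V\cdot(\lambda-\sA)V\geq2\lambda|V|^2+\Gamma-\sA|V|^2.
$$
Evaluating this at the points $x_n$ that Lemma \ref{Le-Sup} provides for $w=|V|^2$, we get
$$
\|(\lambda-\sA)V\|_\infty\geq\lambda+\tfrac12\liminf_{n\to\infty}\Gamma(x_n).
$$
Since $\Gamma\geq0$ and $\lambda\geq1$, this settles the case $j=-1$. For $j\geq0$, it remains to show that $\Gamma(x)\geq c2^{\a j}$ whenever $|V(x)|^2\geq\frac12$.

Let $\eta:=2^{-d-1}\Lambda_1/\Lambda_2$. For a unit vector $e$ and $0<r\leq r_0$, let
$$
E(e,r):=\{z\in B_r:|e\cdot z|>\eta r\}.
$$
The slab $B_r\setminus E(e,r)$ has volume at most $2^d\eta r^d$, so the integral of $\kappa(x,\cdot)$ over it is at most $\frac12\Lambda_1r^d$. Hence, by \eqref{H1},
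\begin{equation}\label{Eq-ND}
\int_{E(e,r)}\kappa(x,z)\,\nu(\dif z)\geq\tfrac12\Lambda_1r^{-\a}.
\end{equation}

Now suppose $|V(x)|^2\geq\frac12$. By \eqref{Eq-Rev} we have $\sigma\|v\|_\infty\leq\frac12$, and so
$$
4^{-j}|\nabla v(x)|^2=|V(x)|^2-\sigma^2v(x)^2\geq\tfrac14.
$$
Bernstein's inequality gives $\|\nabla^2v\|_\infty\leq C_04^j$ with $C_0=C_0(d)$. Take
$$
e=\frac{\nabla v(x)}{|\nabla v(x)|},\qquad \rho=r_0\wedge\frac{\eta}{4C_0},\qquad r=2^{-j}\rho.
$$
For $z\in E(e,r)$, Taylor's formula yields
$$
|v(x+z)-v(x)|\geq2^{j-1}\eta r-C_04^jr^2=\tfrac12\eta\rho-C_0\rho^2\geq\tfrac14\eta\rho.
$$
As $\sigma v$ is a component of $V$, we conclude from \eqref{Eq-ND} that
$$
\Gamma(x)\geq\big(\tfrac14\sigma\eta\rho\big)^2\cdot\tfrac12\Lambda_1\rho^{-\a}\,2^{\a j},
$$
as required.
\end{proof}

\subsection{The commutator estimate}
We write $[P_j,a]w:=P_j(aw)-aP_jw$.

\begin{lemma}\label{Le-Comm}
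Let $\theta\in(0,1)$, $a\in C^\theta$ and $j,k\geq-1$. If $g\in\sS'$ and $w=\Delta_kg$ is bounded, then
\begin{align}
\|[P_j,a]w\|_\infty&\leq C2^{-\theta(j\vee k)}\|a\|_{C^\theta}\|w\|_\infty,\label{Eq-Comm}\\
\|aw\|_{\sC^{-1}}&\leq C2^{-\theta k}\|a\|_{C^\theta}\|w\|_\infty,\label{Eq-Prod}
\end{align}
where $C=C(d,\theta)$.
\end{lemma}
\begin{proof}
For any bounded function $h$ we have
$$
[P_j,a]h(x)=\int K_j(y)\big(a(x-y)-a(x)\big)h(x-y)\,\dif y,
$$
and so, by \eqref{Eq-P},
\begin{equation}\label{Eq-Comm0}
\|[P_j,a]h\|_\infty\leq C2^{-\theta j}\|a\|_{C^\theta}\|h\|_\infty.
\end{equation}
This proves \eqref{Eq-Comm} for $k\leq j+2$.

For $k\geq j+3$, let $a_k:=\chi(2^{3-k}D)a$. This is a mollification of $a$ at scale $2^{3-k}$, so $\|a-a_k\|_\infty\leq C2^{-\theta k}\|a\|_{C^\theta}$. On the spectra of $w$ and $a_kw$ we have $|\xi|\geq2^{k-1}-\frac32 2^{k-3}\geq\frac52 2^j$. Thus $P_jw=P_j(a_kw)=0$, and
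$$
[P_j,a]w=P_j\big((a-a_k)w\big).
$$
This gives \eqref{Eq-Comm} in the remaining case.

Finally, $P_j(aw)=aP_jw+[P_j,a]w$, and the first term vanishes unless $|j-k|\leq1$. Multiplying by $2^{-j}$ and using \eqref{Eq-Comm}, we obtain \eqref{Eq-Prod}.
\end{proof}

From here on, $\beta$ and $b$ are as in Theorem \ref{Th-Main}, and constants $C$ depend only on the parameters listed there. Let $\beta^\pm:=\max\{\pm\beta,0\}$. In both cases of the theorem, $-\vartheta<\beta\leq\vartheta$ and $1+\beta^-<\a+\beta$. We can therefore fix $s=s(\a,\beta,\vartheta)$ with
\begin{equation}\label{Eq-s}
\max\{1+\beta^-,\ \a+\beta^+-\vartheta\}<s<\min\{\a+\beta,\ 2\}.
\end{equation}
For $u\in\sC^s$ we set
\begin{equation}\label{Eq-Def}
\sL u:=\sum_{k\geq-1}\sL\Delta_ku,\qquad b\cdot\nabla u:=\sum_{k\geq-1}\Delta_kb\cdot\nabla u,\qquad \sB u:=\sL u+b\cdot\nabla u.
\end{equation}
The next lemma shows that both series define bounded operators from $\sC^s$ to $\sC^{-1}$. For $u\in\sC^{\a+\beta}$ they have their usual meaning. If $\beta>0$, they converge uniformly to the pointwise expressions, because $\sum_k\Delta_ku$ converges in a H\"older space of order greater than $\a\vee1$ and $\sum_k\Delta_kb$ converges uniformly. If $\beta\leq0$, then $\sL u$ is the limit of $\sL u_n$ for any $u_n\in C_b^\infty$ tending to $u$ in $\sC^s$, and $b\cdot\nabla u$ is the usual product of a distribution and a H\"older function.

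From now on we take
$$
\bar b:=b\quad\text{if }\beta>0,\qquad \bar b:=0\quad\text{if }\beta\leq0.
$$

\begin{lemma}\label{Le-Rem}
There is $\gamma>0$ such that, for all $u\in\sC^s$ and $j,k\geq-1$,
\begin{gather}
\|\sL\Delta_ku\|_{\sC^{-1}}+\|\Delta_kb\cdot\nabla u\|_{\sC^{-1}}\leq C2^{-\gamma k}\|u\|_{\sC^s},\label{Eq-Tail}\\
\|P_j\sB u-(\sL+\bar b\cdot\nabla)P_ju\|_\infty\leq C2^{-\beta j}\|u\|_{\sC^s}.\label{Eq-Rem}
\end{gather}
\end{lemma}
\begin{proof}
We apply Lemma \ref{Le-Comm} to the functions $\kappa(\cdot,z)$ and $\p_iu$, which satisfy
$$
\|\kappa(\cdot,z)\|_{C^\vartheta}\leq\Lambda_2+\Lambda_3,\qquad\|\p_iu\|_{C^{s-1}}\leq C\|u\|_{\sC^s}.
$$
Note that $\delta_z^k$ commutes with $\Delta_k$ and $P_j$. By \eqref{Eq-Prod} and Lemma \ref{Le-Block}, the left side of \eqref{Eq-Tail} is at most
$$
C\big(2^{(\a-\vartheta-s)k}+2^{(1-\beta-s)k}\big)\|u\|_{\sC^s}.
$$
Both exponents are negative by \eqref{Eq-s}, which proves \eqref{Eq-Tail}.

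By \eqref{Eq-Rep} and Fubini's theorem,
$$
P_j\sL u-\sL P_ju=\sum_k\int[P_j,\kappa(\cdot,z)]\,\delta_z^k\Delta_ku\ \nu(\dif z).
$$
Since $\vartheta(j\vee k)\geq\beta^+j+(\vartheta-\beta^+)k$, the estimates \eqref{Eq-Comm} and \eqref{Eq-Block} give
$$
\|P_j\sL u-\sL P_ju\|_\infty\leq C2^{-\beta^+j}\sum_k2^{(\a+\beta^+-\vartheta-s)k}\|u\|_{\sC^s}\leq C2^{-\beta j}\|u\|_{\sC^s}.
$$

It remains to bound the contribution of the drift to \eqref{Eq-Rem}. If $\beta>0$, it equals $\sum_i[P_j,b_i]\p_iu$, and \eqref{Eq-Comm0} applies with $\theta=\beta$. If $\beta\leq0$, it equals
$$
P_j(b\cdot\nabla u)=\sum_{i=1}^d\Big(\p_iu\,P_jb_i+\sum_k[P_j,\p_iu]\Delta_kb_i\Big).
$$
By \eqref{Eq-Comm} with $\theta=s-1$, this is bounded by
$$
C\Big(2^{-\beta j}+\sum_k2^{(1-\beta-s)k}\Big)\|u\|_{\sC^s}\leq C2^{-\beta j}\|u\|_{\sC^s},
$$
which completes the proof of \eqref{Eq-Rem}.
\end{proof}

\subsection{The estimate and well-posedness}
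For $\eps\in[0,1]$ we write $T^\eps_\lambda:=\lambda-\eps\Delta-\sB$, so that \eqref{Eq-PDE} reads $T^0_\lambda u=f$.

\begin{proof}[\bf Proof of Theorem \ref{Th-Main}]
(1) \emph{A priori estimate and uniqueness.} Let $\eps\in[0,1]$, $\lambda\geq1$ and $u\in\sC^{\a+\beta}$, and suppose that $f:=T^\eps_\lambda u$ belongs to $\sC^\beta$. With $\sA$ as in \eqref{Eq-A},
$$
(\lambda-\sA)P_ju=P_jf+\big(P_j\sB u-(\sL+\bar b\cdot\nabla)P_ju\big).
$$
Lemma \ref{Le-Max}, \eqref{Eq-Rem} and \eqref{Eq-P} give
$$
(\lambda+2^{\a j})\|\Delta_ju\|_\infty\leq C2^{-\beta j}\big(\|f\|_{\sC^\beta}+\|u\|_{\sC^s}\big),\quad j\geq-1.
$$
Hence
$$
\lambda\|u\|_{\sC^\beta}+\|u\|_{\sC^{\a+\beta}}\leq C_1\big(\|f\|_{\sC^\beta}+\|u\|_{\sC^s}\big),
$$
with $C_1$ independent of $\eps$ and $\lambda$. Since $s<\a+\beta$, there is $\lambda_0\geq1$ such that $2C_12^{sj}\leq\lambda_02^{\beta j}+2^{(\a+\beta)j}$ for all $j\geq-1$. For $\lambda\geq\lambda_0$ the last term can then be absorbed, and we obtain
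\begin{equation}\label{Eq-Apriori}
\lambda\|u\|_{\sC^\beta}+\|u\|_{\sC^{\a+\beta}}\leq2C_1\|T^\eps_\lambda u\|_{\sC^\beta}.
\end{equation}
The case $\eps=0$ gives \eqref{Eq-Main} and uniqueness.

\medskip
(2) \emph{Existence for $\eps\in(0,1]$.} Let $m:=\a\vee1<2$. By Lemma \ref{Le-Block} and Bernstein's inequality, $\|(\sL+\bar b\cdot\nabla)P_ju\|_\infty\leq C2^{mj}\|\Delta_ju\|_\infty$. Together with \eqref{Eq-Rem}, this shows that $\sB:\sC^{m+\beta}\to\sC^\beta$ is bounded.

For $\lambda\geq1$ let $G_\lambda:=(\lambda-\eps\Delta)^{-1}=\int_0^\infty\e^{-\lambda t}\e^{\eps t\Delta}\,\dif t$. Using Lemma \ref{Le-Std}(iii) for $j\geq0$, and the contractivity of $\e^{t\Delta}$ on $L^\infty$ for $j=-1$, we get
$$
\|\Delta_jG_\lambda g\|_\infty\leq C(\lambda+\eps4^j)^{-1}\|\Delta_jg\|_\infty.
$$
So $G_\lambda$ maps $\sC^\beta$ into $\sC^{2+\beta}$, and the norm of $\sB G_\lambda$ on $\sC^\beta$ is at most $C\sup_j2^{mj}/(\lambda+\eps4^j)$. This tends to $0$ as $\lambda\to\infty$. Since $T^\eps_\lambda G_\lambda=I-\sB G_\lambda$, the map $T^\eps_\lambda:\sC^{2+\beta}\to\sC^\beta$ is onto for all sufficiently large $\lambda$.

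Suppose that $T^\eps_\mu$ is onto for some $\mu\geq\lambda_0$. By \eqref{Eq-Apriori} it is bijective, and its inverse has norm at most $2C_1$ as an operator on $\sC^\beta$. Therefore
$$
T^\eps_\lambda=\big(I-(\mu-\lambda)(T^\eps_\mu)^{-1}\big)T^\eps_\mu
$$
is onto whenever $|\lambda-\mu|\leq1/(4C_1)$. Every $\lambda\geq\lambda_0$ is reached in finitely many such steps.

\medskip
(3) \emph{Existence for $\eps=0$.} Fix $\lambda\geq\lambda_0$ and $f\in\sC^\beta$, and let $u_n\in\sC^{2+\beta}$ solve $T^{1/n}_\lambda u_n=f$. By \eqref{Eq-Apriori}, the sequence $(u_n)$ is bounded in $\sC^{\a+\beta}\subset C^s$, and $s>1$. By the Arzel\`a-Ascoli theorem, along a subsequence $u_n\to u$ and $\nabla u_n\to\nabla u$ boundedly and pointwise. The same is then true of $\Delta_ku_n$ and its derivatives, for each $k$. In particular $u\in\sC^{\a+\beta}$.

By \eqref{Eq-Taylor} and dominated convergence, each term of the series \eqref{Eq-Def} for $u_n$ tends in $\sS'$ to the corresponding term for $u$. By \eqref{Eq-Tail}, the tails of these series are small in $\sC^{-1}$, uniformly in $n$. Thus $\sB u_n\to\sB u$ in $\sS'$. Since also $\frac1n\Delta u_n\to0$ in $\sS'$, the function $u$ solves \eqref{Eq-PDE}.
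\end{proof}

\begin{remark}
The density of $\nu$ was used only to prove Lemma \ref{Le-Block}, \eqref{Eq-Taylor} and \eqref{Eq-ND}. Suppose instead that $\nu$ is any $\a$-stable L\'evy measure not carried by a hyperplane, for instance the cylindrical one. Assume $\Lambda_1\leq\kappa\leq\Lambda_2$ and \eqref{H3}, and for $\a=1$ assume that $\int_{r<|z|<R}z\kappa(x,z)\nu(\dif z)=0$ for all $0<r<R<\infty$.

Then Lemma \ref{Le-Block} and \eqref{Eq-Taylor} remain true, by this cancellation and the homogeneity of $\nu$. For each unit vector $e_0$ there is $\eta_0>0$ such that $\{z\in B_1:|e_0\cdot z|>2\eta_0\}$ has positive $\nu$-measure, and on this set $|e\cdot z|>\eta_0$ whenever $|e-e_0|<\eta_0$. A finite covering of the sphere and scaling give \eqref{Eq-ND} with other constants. So Theorem \ref{Th-Main} holds for these operators too, with $\lambda_0$ and $C$ depending also on $\nu$. For $\a<1$ and $\kappa\equiv1$ this is the elliptic counterpart of the estimate in \cite{Li-Zh}, where an extension to variable jump measures is also indicated.
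\end{remark}

\begin{thebibliography}{99}

\bibitem{At-Bu-My} S. Athreya, O. Butkovsky and L. Mytnik, Strong existence and uniqueness for stable stochastic differential equations with distributional drift. \emph{Ann. Probab.} 48 (2020), 178--210.

\bibitem{Ba-Ch-Da} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{Ca-Di-Va} X. Cabr\'e, S. Dipierro and E. Valdinoci, The Bernstein technique for integro-differential equations. arXiv:2010.00376.

\bibitem{Ch-Me-Pr} P.-\'E. Chaudru de Raynal, S. Menozzi and E. Priola, Schauder estimates for drifted fractional operators in the supercritical case. \emph{J. Funct. Anal.} 278 (2020), 108425.

\bibitem{Ch-Ry} J.-H. Choi and J. Ryu, A frequency localized maximum principle and its applications to time fractional equations with rough coefficients. arXiv:2610.24476.

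\bibitem{Co-Vi} P. Constantin and V. Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications. \emph{Geom. Funct. Anal.} 22 (2012), 1289--1321.

\bibitem{Ha-Wa-Wu} Z. Hao, Z. Wang and M. Wu, Schauder's estimates for nonlocal equations with singular L\'evy measures. arXiv:2002.09887.

\bibitem{Ha-Wu-Zh} Z. Hao, M. Wu and X. Zhang, Schauder's estimate for nonlocal kinetic equations and its applications. arXiv:1903.09967.

\bibitem{Li-Zh} Y. Li and G. Zhao, On the Schauder estimates for non-local equations with drift: the supercritical case. arXiv:2608.09051.

\bibitem{Ling-Zh} C. Ling and G. Zhao, Nonlocal elliptic equation in H\"older space and the martingale problem. arXiv:1907.00588.

\bibitem{Mi-Pr} R. Mikulevi\v cius and H. Pragarauskas, On the Cauchy problem for integro-differential operators in H\"older classes and the uniqueness of the martingale problem. \emph{Potential Anal.} 40 (2014), 539--563.

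\bibitem{Pr} E. Priola, Pathwise uniqueness for singular SDEs driven by stable processes. \emph{Osaka J. Math.} 49 (2012), 421--447.

\bibitem{Si} L. Silvestre, On the differentiability of the solution to an equation with drift and fractional diffusion. \emph{Indiana Univ. Math. J.} 61 (2012), 557--584.

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces II}. Birkh\"auser, 1992.

\bibitem{Wa-Zh} H. Wang and Z. Zhang, A frequency localized maximum principle applied to the 2D quasi-geostrophic equation. \emph{Comm. Math. Phys.} 301 (2011), 105--129.

\bibitem{Zh-Zh} X. Zhang and G. Zhao, Dirichlet problem for supercritical non-local operators. arXiv:1809.05712.

\end{thebibliography}

\end{document}
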